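\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bbm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lmod}{\text{-}\mathrm{mod}}
\newcommand{\lproj}{\text{-}\mathrm{proj}}

\begin{document}
\title{Multiplicity spaces and $2$-representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazorchuk, Miemietz and Zhang showed that, for any finite dimensional algebra,
cell $2$-representations exhaust the simple transitive $2$-representations of
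the $2$-category of projective bimodules. We give a short, self-contained proof
of this theorem, in which the required equivalence is written down explicitly
and checked by linear algebra.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Here is a quick way to see that a simple module $M$ over the matrix algebra
$\mathrm{Mat}_{n\times n}(\Bbbk)$ is isomorphic to $\Bbbk^n$. Let $e_{ij}$ be the
matrix units and $t$ a linear form on $M$ which is non-zero on $e_{11}M$. Then
$m\mapsto (t(e_{1i}m))_{i=1}^n$ is a non-zero homomorphism $M\to\Bbbk^n$, and one
checks that it is bijective. The purpose of this note is to carry out the same
argument one categorical level higher.

In the theory of finitary $2$-categories, the role of simple modules is played by
the {\em simple transitive} $2$-representations of \cite{MM5}, the basic examples
of which are the {\em cell} $2$-representations of \cite{MM1,MM2}. We refer to
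\cite{Mi} for a recent survey. The role of the matrix algebra is played by the
$2$-category $\cC_A$ of projective bimodules over a finite dimensional algebra
$A$. That $\cC_A$ has no simple transitive $2$-representations besides the cell
ones was proved for self-injective $A$ in \cite{MM5,MM6}, for various other
algebras in \cite{MZ1,MZ2,MMZ1,Zi}, and for all $A$ by Mazorchuk, Miemietz and
Zhang in \cite[Theorem~12]{MMZ2}.

The proof in \cite{MMZ2} is, to our knowledge, the only one available in full
generality. It enlarges $\cC_A$ to a $2$-category $\cD_A$ containing adjoint pairs,
treats $\cD_A$ by matrix computations based on structural results from
\cite{KMMZ,MMZ1,MZ1}, and then extends a given action of $\cC_A$ to $\cD_A$ inside a
homotopy category of so-called pyramids. We reprove the result as
Theorem~\ref{main} below. We use no adjunctions, complexes or abelianizations, and
we take only definitions from the papers just mentioned. The argument consists of
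two steps.

The first step is to map {\em out of} the given $2$-representation, instead of
mapping the principal $2$-representation into its abelianization. We replace the
linear form $t$ by a functor $T$ which assigns to each object the multiplicity
space of a fixed indecomposable summand. For $F=A\otimes_{\Bbbk}A$ and any object
$Y$, the vector space $T(FY)$ is an $A$-$A$-bimodule. An eigenspace $\Psi(Y)$ for the
right action is therefore a left $A$-module, and $\Psi$ turns out to be a morphism
of $2$-representations with values in $A\lmod$. If the given $2$-representation is
simple transitive, then $\Psi$ is automatically faithful.

The second step is to show that $\Psi$ is full. The functor $T$ is full by
construction, and composing with two explicit bimodule maps $F\to FF\to F$ transfers
this property to $\Psi$.

Some ideas behind the first step are well known. That $\Psi$ commutes with the
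action is proved by the argument of Eilenberg and Watts \cite{Ei,Wa}. The guiding
principle, that $A$-$A$-bimodules should have the same $2$-representation theory as
vector spaces, is that of categorical Morita equivalence, see \cite{DS} for a recent
treatment in the abelian setting. For self-injective $A$, a reduction to vector
spaces through $\cC_{A\times\Bbbk}$ can be found in
\cite[Proposition~3.11]{Mac}. A general framework for actions without adjoints is
developed in \cite{St}. No results from these papers are needed here.

Section~\ref{s2} fixes the terminology. Theorem~\ref{main} is stated and proved in
Section~\ref{s3}. In Section~\ref{s4} we observe that the proof also applies to a
family of $2$-categories which includes $\cD_A$.

\section{Finitary $2$-representations}\label{s2}

\subsection{Conventions}\label{s2.1}
We fix an algebraically closed field $\Bbbk$ and write $\otimes$ for
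$\otimes_{\Bbbk}$. Algebras and modules are finite dimensional, and categories and
functors are $\Bbbk$-linear. A category is {\em finitary} if it is equivalent to the
category $B\lproj$ of projective modules over some algebra $B$. By $\add(Z)$ we mean
the full subcategory of direct summands of finite direct sums of copies of $Z$.

\subsection{$2$-representations as module categories}\label{s2.2}
A finitary $2$-category with one object amounts to a finitary monoidal category
$\B$ with indecomposable unit $\mathbbm{1}$. A finitary $2$-representation makes its
underlying finitary category $\M$ into a $\B$-module category, see
\cite[Sections~7.1 and~7.2]{EGNO} for this language. We denote both the tensor
product and the action by juxtaposition, so that $\alpha\colon G\to H$ in $\B$ and
$f\colon Y\to Z$ in $\M$ give $\alpha Y\colon GY\to HY$ and $Gf\colon GY\to GZ$. As
the coherence theorem allows, we suppress associativity and unit constraints.

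A morphism of $2$-representations is a {\em module functor}, that is, a functor
$\Psi$ with isomorphisms $\theta_{G,Y}\colon G\Psi(Y)\to\Psi(GY)$, natural in $G$ and
$Y$, such that
\begin{equation}\label{coh}
\theta_{\mathbbm{1},Y}=\id\qquad\text{and}\qquad
\theta_{HG,Y}=\theta_{H,GY}\circ H\theta_{G,Y}.
\end{equation}
Two $2$-representations are {\em equivalent} if there is a module functor between
them which is an equivalence of categories. A quasi-inverse is then a module functor
as well. None of these notions changes if $\B$ is replaced by a monoidally
equivalent category.

\subsection{Simple transitive and cell $2$-representations}\label{s2.3}
An ideal of $\M$ is {\em stable} if, together with $f$, it contains $Gf$ for all
$G\in\B$. For example, the morphisms annihilated by a module functor form a stable
ideal. We call $\M\neq 0$ {\em simple transitive} if its only stable ideals are $0$
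and $\M$.

For an indecomposable $P\in\B$, let $\B_P\subseteq\B$ be the module subcategory of all
direct summands of the objects $GP$, where $G\in\B$. A stable ideal of $\B_P$ is
proper if and only if it does not contain $\id_P$. As $\End(P)$ is local, $\B_P$ has a
unique maximal proper stable ideal. The quotient $\mathbf{C}_P$ by this ideal is
simple transitive, and $P$ is non-zero in it. This quotient is the {\em cell
$2$-representation} associated with the left cell of $P$, see
\cite[Subsection~6.5]{MM2}.

\subsection{Multiplicity spaces}\label{s2.4}
We will use the following standard fact.

\begin{lemma}\label{lemT}
For any non-zero object $Z$ of a finitary category $\M$, there is a full functor
$T\colon\M\to\Bbbk\lmod$ such that $T(Z)\neq0$.
\end{lemma}

\begin{proof}
Let $\M=B\lproj$, choose a simple quotient $L$ of $Z$, and set
$T(Y)=\Hom_B(L,Y/\rad Y)$. Since $\End_B(L)=\Bbbk$, any linear map $T(Y)\to T(Y')$ comes
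from a homomorphism of semisimple modules $Y/\rad Y\to Y'/\rad Y'$. This
homomorphism lifts to $Y\to Y'$ because $Y$ is projective.
\end{proof}

\section{The $2$-category $\cC_A$ and its $2$-representations}\label{s3}

\subsection{Definition of $\cC_A$}\label{s3.1}
Let $A$ be a connected basic algebra and $F$ the $A$-$A$-bimodule $A\otimes A$. The
$2$-category $\cC_A$ has one object, a small category equivalent to $A\lmod$. Its
$1$-morphisms are the endofunctors isomorphic to tensoring with bimodules in
$\add(A\oplus F)$, and its $2$-morphisms are all natural transformations. We may
therefore work with the monoidal category
\begin{displaymath}
\B=\add(A\oplus F),\qquad GH=G\otimes_AH,\qquad \mathbbm{1}=A.
\end{displaymath}
It acts on $A\lmod$ and on $A\lproj$ by tensoring over $A$. Each $G\in\B$ is projective
as a right $A$-module. We identify $FG=A\otimes G$ and $GF=G\otimes A$. In particular,
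$FF=A\otimes A\otimes A$, with $A$ acting on the two outer factors.

\subsection{Simple transitive $2$-representations of $\cC_A$}\label{s3.2}
Our goal is the following theorem of Mazorchuk, Miemietz and Zhang.

\begin{theorem}\label{main}
If $\M$ is a simple transitive $2$-representation of $\cC_A$, then $\M$ is equivalent
to a cell $2$-representation. More precisely:
\begin{itemize}
\item[(a)] if $F$ does not annihilate $\M$, then $\M\simeq A\lproj\simeq\mathbf{C}_P$,
for any indecomposable direct summand $P$ of $F$;
\item[(b)] if $F$ annihilates $\M$, then $\M\simeq\mathbf{C}_{\mathbbm{1}}$.
\end{itemize}
\end{theorem}

The next two subsections prepare the proof. In both, $\M$ is an arbitrary finitary
$2$-representation and $X\in\M$ is an object with $FX\neq0$.

\subsection{A morphism to $A\lmod$}\label{s3.3}
By Lemma~\ref{lemT}, we can fix a full functor $T\colon\M\to\Bbbk\lmod$ with
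$T(FX)\neq0$. For $a\in A$, $G\in\B$ and $g\in G$, consider the bimodule maps
\begin{displaymath}
\rho_a\colon F\to F,\quad x\otimes y\mapsto xa\otimes y,
\qquad\qquad
\lambda_g\colon F\to FG,\quad x\otimes y\mapsto x\otimes gy.
\end{displaymath}
The operators $T(\rho_aX)$ make $T(FX)$ into a non-zero right $A$-module. Since $A$ is
basic and $\Bbbk$ is algebraically closed, this module has a one-dimensional
submodule. Let $\chi\colon A\to\Bbbk$ be the character of this submodule. For
$Y\in\M$, define
\begin{displaymath}
\Psi(Y):=\{v\in T(FY)\ :\ T(\rho_aY)v=\chi(a)v\ \text{ for all }a\in A\}.
\end{displaymath}
Then $\Psi$ is a subfunctor of $T(F{}_-)$, and $\Psi(X)\neq0$.

\begin{proposition}\label{propmor}
The functor $\Psi$ has the structure of a module functor $\M\to A\lmod$, with
\begin{displaymath}
\theta_{G,Y}\colon G\otimes_A\Psi(Y)\to\Psi(GY),\qquad
g\otimes v\mapsto g\cdot v:=T(\lambda_gY)v.
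\end{displaymath}
\end{proposition}

\begin{proof}
For $a\in A$, $g\in G$, $h\in H$ and $\alpha\colon G\to H$, evaluation at $1\otimes1$
shows that
\begin{displaymath}
\rho_aG\circ\lambda_g=\lambda_g\circ\rho_a,\qquad
\lambda_hG\circ\lambda_g=\lambda_{h\otimes g},\qquad
F\alpha\circ\lambda_g=\lambda_{\alpha(g)}.
\end{displaymath}
The first identity gives $g\cdot v\in\Psi(GY)$, for $v\in\Psi(Y)$. The second gives
\begin{equation}\label{assoc}
h\cdot(g\cdot v)=(h\otimes g)\cdot v.
\end{equation}
Also $1\cdot v=v$. Taking $G=H=A$ in \eqref{assoc}, we see that $\Psi(Y)$ is a left
$A$-module. Taking one of $G$ and $H$ to be $A$, we see that $\theta_{G,Y}$ is
well-defined and $A$-linear. The general case of \eqref{assoc} is \eqref{coh}. Since
$\lambda_gY$ is natural in $Y$, the maps $\Psi(f)$ are $A$-linear and $\theta_{G,Y}$ is
natural in $Y$. The third identity gives naturality in $G$.

It remains to show that $\theta_{G,Y}$ is bijective, and for this only the right module
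structure of $G$ matters. For any projective right $A$-module $Q$, the bimodule
$A\otimes Q$ lies in $\B$. Let $\Psi_Y(Q)\subseteq T((A\otimes Q)Y)$ be the
$\chi$-eigenspace for right multiplication on the factor $A$. The formula for
$\theta$ defines a map $Q\otimes_A\Psi(Y)\to\Psi_Y(Q)$, natural in $Q$. Both sides are
additive in $Q$, and for $Q=A$ the map is the canonical isomorphism
$A\otimes_A\Psi(Y)\to\Psi(Y)$. Hence it is bijective for every $Q\in\add(A_A)$. For
$Q=G$, it is $\theta_{G,Y}$.
\end{proof}

From now on we use $\theta$ to identify $\Psi(GY)$ with $G\otimes_A\Psi(Y)$. Then
$\Psi(\alpha Y)=\alpha\otimes\id$ and $\Psi(Gf)=\id\otimes\Psi(f)$. With $V:=\Psi(X)$, we
have
\begin{displaymath}
\Psi(FX)=A\otimes V\qquad\text{and}\qquad\Psi(FFX)=A\otimes A\otimes V.
\end{displaymath}

\subsection{Fullness}\label{s3.4}
We now use that $T$ is full.

\begin{proposition}\label{propfull}
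The map $\Psi\colon\End_{\M}(FX)\to\End_A(A\otimes V)$ is surjective.
\end{proposition}

\begin{proof}
The target is spanned by the maps $x\otimes v\mapsto xb\otimes\varphi(v)$, where $b\in A$
and $\varphi\in\End_{\Bbbk}(V)$, so we fix such $b$ and $\varphi$. Since
$V\subseteq T(FX)$ and $T$ is full, there is $f\in\End_{\M}(FX)$ such that $T(f)$
restricts to $\varphi$ on $V$.

Let $\mu\colon F\to A$ be the multiplication map. The restrictions of the maps
$T(\mu Y)$ form a natural transformation $\eta_Y\colon\Psi(Y)\to T(Y)$. As
$\mu F\circ\lambda_{a\otimes1}=\rho_a$, we have
\begin{displaymath}
\eta_{FX}(a\otimes v)=T(\mu FX)\,T(\lambda_{a\otimes1}X)v=T(\rho_aX)v=\chi(a)v,
\end{displaymath}
for $a\in A$ and $v\in V$. So the equality
$\eta_{FX}\circ\Psi(f)=T(f)\circ\eta_{FX}$, evaluated at $1\otimes v$, reads
\begin{equation}\label{key}
(\chi\otimes\id_V)\big(\Psi(f)(1\otimes v)\big)=\varphi(v).
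\end{equation}
Now consider the bimodule maps
\begin{displaymath}
\alpha\colon F\to FF,\quad x\otimes y\mapsto xb\otimes1\otimes y,
\qquad
\beta\colon FF\to F,\quad x\otimes c\otimes y\mapsto\chi(c)\,x\otimes y.
\end{displaymath}
The functor $\Psi$ sends the endomorphism $\beta X\circ Ff\circ\alpha X$ of $FX$ to
\begin{displaymath}
x\otimes v\ \longmapsto\ xb\otimes1\otimes v\ \longmapsto\
xb\otimes\Psi(f)(1\otimes v)\ \longmapsto\ xb\otimes\varphi(v),
\end{displaymath}
where the last step is \eqref{key}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{s3.5}

\begin{proof}
(a) Choose $X$ with $FX\neq0$ and construct $\Psi$ as above. The kernel of $\Psi$ is a
proper stable ideal, so $\Psi$ is faithful. Since $GF\in\add(F)$ for all $G\in\B$, the
morphisms which factor through $\add(FX)$ form a non-zero stable ideal, so
$\M=\add(FX)$. By Proposition~\ref{propfull} and additivity, $\Psi$ is full. As
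idempotents split in $\M$, it follows that $\Psi$ is an equivalence from $\M$ to
$\add(A\otimes V)=A\lproj$. By Proposition~\ref{propmor}, it is an equivalence of
$2$-representations.

An indecomposable summand $P$ of $F$ has the form $Ae\otimes e'A$, with idempotents $e$
and $e'$, and is thus a summand of $FP=A\otimes Ae\otimes e'A$. Hence $F$ does not
annihilate the simple transitive $2$-representation $\mathbf{C}_P$. Applying the
previous paragraph to $\mathbf{C}_P$, we get $\mathbf{C}_P\simeq A\lproj\simeq\M$.

(b) Each $G\in\B$ is a direct sum of copies of $A$ and of an object of $\add(F)$, so it
acts as a direct sum of copies of the identity functor. Hence all ideals of
$\M\simeq B\lproj$ are stable, which forces $B$ to be a simple algebra. Thus every
object of $\M$ is a direct sum of copies of one object $X$ with $\End(X)=\Bbbk$. The
module functor $\B\to\M$, $G\mapsto GX$, sends $A$ to $X$ and annihilates $\add(F)$, so it
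is full and essentially surjective. Therefore $\M$ is equivalent to the quotient of
$\B=\B_{\mathbbm{1}}$ by a stable ideal. This ideal is maximal because $\M$ is simple
transitive, so the quotient is $\mathbf{C}_{\mathbbm{1}}$.
\end{proof}

\begin{remark}\label{remgen}
The assumptions on $A$ can be dropped. Up to biequivalence, $\cC_A$ depends only on the
Morita class of $A$, so we may always take $A$ to be basic. If $A$ is not connected,
then $\cC_A$ has one object $\mathtt{i}$ for each block $A_{\mathtt{i}}$. A
$2$-representation $\mathbf{M}$ gives the $\B$-module category
$\M=\prod_{\mathtt{i}}\mathbf{M}(\mathtt{i})$, on which $A_{\mathtt{i}}$ acts as the
projection onto $\mathbf{M}(\mathtt{i})$, and module functors respect this
decomposition. The proof of (a) does not use connectedness. In (b), each $G$ acts as a
direct sum of such projections, so again all ideals are stable. The object $X$ lies in
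one $\mathbf{M}(\mathtt{i})$, and the same argument, with $\B_{A_{\mathtt{i}}}$ in place
of $\B$, gives $\M\simeq\mathbf{C}_{A_{\mathtt{i}}}$.
\end{remark}

\section{The $2$-category $\cD_A$ and its relatives}\label{s4}

This section is not needed for Theorem~\ref{main}. Let $A$ be as in
Subsection~\ref{s3.1}, let $U$ be a left $A$-module having $A$ as a direct summand, and
set $E:=U\otimes A$. Define $\cC_{A,U}$ in the same way as $\cC_A$, using the monoidal
category $\add(A\oplus E)$. For $U=A\oplus\Hom_{\Bbbk}(A,\Bbbk)$, this is the
$2$-category $\cD_A$, so the next statement contains \cite[Theorem~9]{MMZ2}.

\begin{theorem}\label{thmU}
Up to equivalence, the only simple transitive $2$-representations of $\cC_{A,U}$ are the
cell $2$-representations.
\end{theorem}

\begin{proof}
Let $\M$ be simple transitive. If $F$ annihilates $\M$, then so does $E$, being a summand
of $EF$. In this case the proof of Theorem~\ref{main}(b) applies with $E$ in place
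of $F$.

Otherwise, choose $X$ with $FX\neq0$. The category $\add(A\oplus E)$ contains $F$ and
consists of right projective bimodules, so Subsection~\ref{s3.3} and the derivation of
\eqref{key} remain valid as they stand. Given $\gamma\in\End_A(U)$ and
$\varphi\in\End_{\Bbbk}(V)$, choose $f$ as before and define
\begin{displaymath}
\alpha\colon E\to EF,\quad u\otimes y\mapsto\gamma(u)\otimes1\otimes y,
\qquad
\beta\colon EF\to E,\quad u\otimes c\otimes y\mapsto\chi(c)\,u\otimes y.
\end{displaymath}
By \eqref{key}, we have $\Psi(\beta X\circ Ef\circ\alpha X)=\gamma\otimes\varphi$. These
maps span the endomorphism algebra of $\Psi(EX)=U\otimes V$. As $GE\in\add(E)$ for every
$G\in\add(A\oplus E)$, simplicity gives $\M=\add(EX)$, and it also makes $\Psi$ faithful.
Hence $\Psi$ is an equivalence $\M\to\add(U)$. The same applies to $\mathbf{C}_P$, for any
indecomposable summand $P$ of $F$, and therefore $\M\simeq\mathbf{C}_P$.
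\end{proof}

\end{document}
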